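\documentclass[12pt]{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}{\bar\rho}
\newcommand{\eps}{\varepsilon}

\title{Higher order energy expansion of dilute Bose gases in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Bose gas with a bounded, repulsive pair interaction of finite range in dimension $d\geq 4$, in the thermodynamic limit. We prove that the ground state energy density is a polynomial of degree $\lceil d/2\rceil$ in the density $\rho$, up to an error $O(\rho^{1+d/2-\delta})$ for every $\delta>0$. This covers all orders below that of the predicted Lee--Huang--Yang term. The coefficient of $\rho^k$ is determined by the scattering of at most $k$ particles. For $d\geq 5$ we identify the first correction to the leading order, which was left open by Aaen, and show that it is not a function of the scattering length. We also prove off-diagonal order of the ground state on distances up to $\rho^{-d/4+\delta}$.
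\end{abstract}

\section{Introduction}

We study $N$ bosons on the torus $\Lambda:=\R^d/L\mathbb{Z}^d$, described by the operator
\begin{align}
H_N:=-\sum_{i=1}^N\Delta_{x_i}+\sum_{1\leq i<j\leq N}V(x_i-x_j)
\end{align}
on $L^2_{\mathrm{sym}}(\Lambda^N)$. Throughout, $V:\R^d\to\R$ is bounded, non-negative, radial, supported in a ball of radius $R_0$, and not zero almost everywhere. We write $E_N:=\inf\sigma(H_N)$. Our subject is the behaviour, as $\rho\to0$, of the thermodynamic limit
\begin{align*}
e(\rho):=\lim_{L\to\infty,\ N/|\Lambda|\to\rho}\frac{E_N}{|\Lambda|},
\end{align*}
whose existence is classical \cite{R}.

In three dimensions the leading term of $e(\rho)$ is due to Dyson \cite{Dy} and to Lieb and Yngvason \cite{LY}. The next term, of order $\rho^{5/2}$, was predicted by Lee, Huang and Yang \cite{LHY} and established in \cite{YY,FS}. See \cite{BBCOS} for the upper bound with hard spheres and general potentials, and \cite{BOSS} for an upper bound at third order. Second order expansions are also known for $d=2$ \cite{FGJMO} and $d=1$ \cite{ARS}. In all these cases the first two terms depend on $V$ only through its scattering length.

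Much less is known for $d\geq4$. Yang \cite{Y} studied $d=4$ and $d=5$ with the pseudopotential method. Aaen \cite{A} proved the leading order asymptotics for all $d\geq4$, together with upper bounds whose corrections are of order $\rho^3|\log\rho|$ for $d=4$ and $\rho^3$ for $d\geq5$. For $d\geq5$ he left open what the correction term is. To our knowledge, no term beyond the leading one has been determined in these dimensions. Bogoliubov's theory does not suggest an answer: its zero-point energy has the order $\rho^{1+d/2}$, and for $d\geq5$ this is smaller than the energy of three-particle collisions. As $d$ grows, collisions of more and more particles become relevant before the collective effects do.

Let us describe the first two of these few-body contributions. Let $f_0$ be the solution of $(-2\Delta+V)f_0=0$ on $\R^d$ with $f_0(x)\to1$ at infinity. It satisfies $0<\inf f_0\leq f_0\leq1$, and the energy of a pair is governed by
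\begin{align}\label{Eq:g}
g(V):=\int_{\R^d}Vf_0\dd x=2(d-2)|\mathbb{S}^{d-1}|a^{d-2},
\end{align}
where $a$ is the scattering length. For three particles in $\R^d$ we use the relative coordinates $y=x_2-x_1$ and $z=x_3-x_1$, in which the Hamiltonian becomes
\begin{align*}
\mathfrak{h}:=-2(\Delta_y+\Delta_z+\nabla_y\cdot\nabla_z)+V(y)+V(z)+V(y-z).
\end{align*}
The product $F_0:=f_0(y)f_0(z)f_0(y-z)$ is not a zero energy solution. Instead $\mathfrak{h}F_0=\sigma_0F_0$, with
\begin{align*}
\sigma_0:=-2\sum_{\mathrm{cyclic}}\nabla\log f_0(x_1-x_2)\cdot\nabla\log f_0(x_1-x_3).
\end{align*}
For $d\geq4$ the function $\sigma_0$ is bounded, vanishes at infinity and belongs to $L^{2d/(d+1)}(\R^{2d})$. The Green function of $\mathfrak{h}$ is dominated by the free one, so $\psi_0:=-\mathfrak{h}^{-1}(\sigma_0F_0)$ is well defined and vanishes at infinity. By the maximum principle it is the only function vanishing at infinity with $\mathfrak{h}(F_0+\psi_0)=0$. For $d\geq5$ we define
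\begin{align}\label{Eq:D}
D(V):=6\int_{\R^{2d}}\big(1-f_0(y-z)^2\big)(f_0\nabla f_0)(y)\cdot(f_0\nabla f_0)(z)\dd y\dd z+\int_{\R^{2d}}\sigma_0F_0\psi_0\dd y\dd z .
\end{align}
The first integral converges absolutely because $d>4$. The constant $D(V)$ is an analogue of the three-body scattering hypervolume introduced by Tan \cite{T} for $d=3$.

\begin{thm}\label{Th:Energy}
Let $d\geq4$. There exist real numbers $b_2,\dots,b_{\lceil d/2\rceil}$, depending on $V$, such that for every $\delta>0$
\begin{align}\label{Eq:Main}
e(\rho)=\sum_{k=2}^{\lceil d/2\rceil}\frac{b_k}{k!}\rho^k+O_{\rho\to0}\big(\rho^{1+\frac d2-\delta}\big).
\end{align}
We have $b_2=g(V)$ and, for $d\geq5$, $b_3=D(V)$. Furthermore, for $d\geq5$ and with $\omega:=(-2\Delta)^{-1}V$,
\begin{align}\label{Eq:Weak}
D(tV)=6t^3\int_{\R^d}V\,(\omega*\omega)\dd x+O_{t\to0}(t^4).
\end{align}
\end{thm}

\begin{rem}
The coefficient $b_k$ is the limit of the numbers $\beta_k$ in Eq.~\eqref{Eq:P}, which are defined by equations for at most $k$ particles. Unlike $b_2$, the coefficient $b_3$ is not a function of the scattering length. Indeed, replacing $V$ by $R^{-d}V(\cdot/R)$ leaves $\int V$ unchanged and multiplies the positive integral in Eq.~\eqref{Eq:Weak} by $R^{4-d}$. At weak coupling this gives potentials with equal $b_2$ and different $b_3$.
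\end{rem}

\begin{rem}
Bogoliubov's theory predicts a term of order $\rho^{1+d/2}$ for odd $d$ and $\rho^{1+d/2}|\log\rho|$ for even $d$. We therefore expect that the exponent $1+d/2$ in Eq.~\eqref{Eq:Main} cannot be increased. We do not derive this term. In particular, for $d=4$ we obtain $e(\rho)=\frac12g(V)\rho^2+O(\rho^{3-\delta})$, but not the logarithmic correction predicted in \cite{Y}. Hard cores are not covered either.
\end{rem}

\textbf{Proof strategy of Theorem \ref{Th:Energy}.} Our starting point is the method of Brooks \cite{B1,B2}. He solves a few-body problem and uses the solution to define new many-body variables, in which the Hamiltonian is a sum of squares plus an effective interaction between low momenta. Dropping the squares gives a lower bound, and a state that nearly annihilates them gives an upper bound. In \cite{B2} the terms produced by three-particle correlations are removed by adding correlations of two and four particles, which yields the second order energy of a gas with three-body forces in the Gross--Pitaevskii regime.

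We carry this procedure to an arbitrary finite order, directly in the thermodynamic limit. Our new variables are $\nabla_i-\nabla_iU$, where $U$ is a sum of functions of $2,3,\dots,M$ particles, as in the wave functions of Jastrow and Feenberg \cite{J,Fe}. The $k$-particle function is chosen so that the effective $k$-particle interaction is smooth on a length scale slightly below the healing length $\rho^{-1/2}$. The effective interaction is then essentially a polynomial in the smeared density, and a constant density minimizes it up to the required precision. The remainder involves more than $M$ particles and is controlled by a priori bounds on correlation functions.

For each choice of the length scale we obtain in this way a polynomial that approximates $e(\rho)$. We do not need to analyse its higher coefficients. Their convergence follows by comparing the polynomials at consecutive scales.

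Since the two energy bounds match, the squares must be small in the ground state. This gives our second result. Let $\Psi_N$ be the normalized positive ground state of $H_N$, and let $\gamma_N(x,y):=N\int\Psi_N(x,X)\Psi_N(y,X)\dd X$.

\begin{thm}\label{Th:Order}
Let $d\geq4$ and $\delta>0$. There exist $C,c>0$ such that, whenever $\rho=N/|\Lambda|\leq c$ and $L\geq\rho^{-1}$,
\begin{align*}
\gamma_N(x,y)\geq\rho\Big(1-C\rho^{c}-C|x-y|^2\rho^{\frac d2-\delta}\Big)\qquad\text{for all }x,y\in\Lambda .
\end{align*}
\end{thm}

For $d\geq5$ this implies complete Bose--Einstein condensation on tori with $\rho^{-1}\leq L\leq\rho^{-d/4+\delta}$. It does not imply condensation in the thermodynamic limit, which has recently been obtained for three-dimensional hard spheres in \cite{O}.

\textbf{Outline.} Subsection \ref{Sec:Few} constructs the few-body correlations. Section \ref{Sec:Lower} lifts them to the many-body problem and proves the lower bound. Section \ref{Sec:Upper} contains the upper bound and the proof of Theorem \ref{Th:Order}. In Section \ref{Sec:Coeff} we study the coefficients and complete the proof of Theorem \ref{Th:Energy}. Two elementary estimates are proved in Appendix \ref{Sec:Aux}.

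\subsection{The few-body Problem}\label{Sec:Few}

We fix $0<\eps\leq\frac1{10}$ and put $M:=\lceil d/\eps\rceil$. Given a length $\ell$, we define
\begin{align*}
h:=\ell^{1-\eps},\qquad\br:=\ell^{-2-3\eps},\qquad\tau:=\br\,\ell^{2+\eps}=\ell^{-2\eps}.
\end{align*}
Note that $\br h^d\geq1$ and $\tau^M\leq h^{-d}$. We always assume that $L\geq\ell^2$ and that $\ell$ is large in terms of $d$, $V$ and $\eps$. The notation $A\lesssim B$ means $A\leq CB$ with a constant that depends only on $d$, $V$ and $\eps$.

On $\Lambda$ we write $|x|$ for the distance to the origin, $\langle x\rangle:=1+|x|$, and
\begin{align*}
\kappa(x):=\langle x\rangle^{2-d+\eps}\big(1+|x|/\ell\big)^{-3}\leq1 .
\end{align*}
For a set $S$ of at least two particle labels we define
\begin{align*}
K_S:=\sum_{\mathcal{T}}\prod_{\{i,j\}\in\mathcal{T}}\kappa(x_i-x_j),\qquad r_S:=\min\Big\{\ell,\ \min_{i\neq j\in S}\langle x_i-x_j\rangle\Big\},
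\end{align*}
where $\mathcal{T}$ runs over the trees with vertex set $S$. For $S=[k]:=\{1,\dots,k\}$ we simply write $K$ and $r$. All sets below have at most $M^2$ elements. Since $\kappa\leq1$, $\int\kappa\lesssim\ell^{2+\eps}$, and every connected graph contains a spanning tree, we have
\begin{align}\label{Eq:K}
K_S\lesssim r_S^{2-d+\eps}\leq1,\qquad K_SK_{S'}\lesssim K_{S\cup S'}\ \text{ if }S\cap S'\neq\emptyset,\qquad\int_{\Lambda^k}K\lesssim|\Lambda|\,\ell^{(2+\eps)(k-1)} .
\end{align}
Moreover, $K$ and $r$ change by bounded factors if every particle is moved by at most $r/4$.

Let $s\geq0$ be smooth and radial, supported in the unit ball, with $\int s=1$. Put $s_h:=h^{-d}s(\cdot/h)$, and let $J$ denote convolution with $s_h$ in every variable. We begin with two particles.

\begin{lem}\label{Lem:Two}
There exist $\lambda=g(V)+O(h^{2-d})$ and a radial function $f\geq f_0$ on $\R^d$ such that
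\begin{align*}
(-2\Delta+V)f=\lambda\,(s_h*s_h)f,\qquad|1-f|+\langle x\rangle|\nabla f|\lesssim\langle x\rangle^{2-d},
\end{align*}
and $f(x)=1$ for $|x|\geq2h$. As $\ell\to\infty$, $f\to f_0$ and $\nabla f\to\nabla f_0$ pointwise.
\end{lem}

\begin{proof}
Write $\theta:=s_h*s_h$, $g:=g(V)$ and $G:=(-2\Delta+V)^{-1}$. The kernel of $G$ is non-negative and bounded by $C|x-y|^{2-d}$, and $f_0=1-GV$. The operator $G\theta$ has norm $O(h^{2-d})$ on $L^\infty$. For $0\leq\lambda\leq2g$, the function $f:=\sum_{j\geq0}(\lambda G\theta)^jf_0$ therefore solves the differential equation, tends to $1$ at infinity, and satisfies $0\leq f-f_0\lesssim h^{2-d}$.

Hence $\int\theta ff_0=1+O(h^{2-d})$, and by continuity we can choose $\lambda=g+O(h^{2-d})$ with $\lambda\int\theta ff_0=g$. From $f=f_0+G(\lambda\theta f)$ we get $\int Vf=g+\lambda\int(1-f_0)\theta f$, and so $\int(V-\lambda\theta)f=0$. The remaining claims follow from Gauss' law,
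\begin{align*}
2|\mathbb{S}^{d-1}|\,t^{d-1}f'(t)=\int_{|x|<t}(V-\lambda\theta)f\dd x ,
\end{align*}
whose right side is $O(\min\{t^d,1\})$ and vanishes for $t\geq2h$.
\end{proof}

We regard $u_2:=\log f(x_1-x_2)$ and $w_2:=\lambda(s_h*s_h)(x_1-x_2)$ as functions on $\Lambda^2$. Given symmetric functions $u_k$ on $\Lambda^k$, we write $u_S:=u_{|S|}((x_i)_{i\in S})$, and likewise for other families. For $U=\sum_Su_S$, where the sum is over subsets with at least two elements, direct differentiation gives
\begin{align}\label{Eq:Cluster}
e^{-U}H_Ne^U=\sum_{T\subseteq[N]}\mathcal{E}_T,\qquad\mathcal{E}_T:=V_T-\Delta u_T-\sum_{S\cup S'=T}\nabla u_S\cdot\nabla u_{S'} .
\end{align}
Here $V_{\{i,j\}}:=V(x_i-x_j)$, $V_T:=0$ for $|T|>2$, and the last sum is over ordered pairs. Only pairs with $S\cap S'\neq\emptyset$ contribute. The function $\mathcal{E}_k$ depends only on $u_2,\dots,u_k$, and Lemma \ref{Lem:Two} states that $\mathcal{E}_2=w_2$. The next lemma makes $\mathcal{E}_3,\dots,\mathcal{E}_M$ smooth on the scale $h$ as well.

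\begin{lem}\label{Lem:Few}
For $3\leq k\leq M$ there exist real, symmetric, translation invariant functions $u_k,q_k\in C^1(\Lambda^k)$, with $\Delta u_k$ bounded, such that
\begin{align}\label{Eq:Few}
\mathcal{E}_k=w_k:=Jq_k,\qquad|u_k|+r|\nabla u_k|\lesssim K,\qquad|q_k|\lesssim\ell^{-2}K .
\end{align}
\end{lem}

\begin{proof}
The bound on $u_k$ holds for $k=2$ by Lemma \ref{Lem:Two}. Suppose that $u_j$ and $w_j$ have been constructed for $j<k$, and put
\begin{align*}
F:=\exp\Big(\sum_{S\subsetneq[k]}u_S\Big),\qquad\mathcal{A}:=H_k-\sum_{S\subsetneq[k]}w_S,\qquad m:=\ell^{-2}.
\end{align*}
By Eq.~\eqref{Eq:Cluster} we have $\mathcal{A}F=\sigma F$, where $\sigma$ is the sum of $-\nabla u_S\cdot\nabla u_{S'}$ over proper subsets with $S\cup S'=[k]$. Eq.~\eqref{Eq:K} and the induction hypothesis give
\begin{align*}
|\sigma|\lesssim K/r^2,\qquad1\lesssim F\lesssim1,\qquad|1-F|\lesssim r^{2-d+\eps},\qquad|\nabla F|\lesssim1/r .
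\end{align*}
Furthermore $\|w_2\|_\infty\lesssim h^{-d}$, and $\|w_j\|_\infty\lesssim mh^{2-d+\eps}$ for $3\leq j<k$ by Lemma \ref{Lem:Heat}. Thus $\sum_{S\subsetneq[k]}|w_S|\leq m/2$. We work in the Banach space of real, symmetric, translation invariant $C^1$ functions with the norm
\begin{align*}
\|\psi\|_*:=\sup\frac{|\psi|+r|\nabla\psi|}{K}.
\end{align*}

\emph{Step 1: The linear problem.} Let $\mathcal{R}:=(\mathcal{A}+m)^{-1}$. Since $V\geq0$, the kernel of $\mathcal{R}$ is non-negative and dominated by that of $(-\Delta+m/2)^{-1}$. If $|q|\leq K/r^2$ and $\psi=\mathcal{R}q$, then Lemma \ref{Lem:Heat} gives $|\psi|\lesssim K$. The potential in $\mathcal{A}+m$ is $O(r^{-2})$, because $V$ is bounded with compact support and $r\leq\ell$. Hence $|\Delta\psi|\lesssim K/r^2$. The interior gradient estimate for Poisson's equation, on a ball of radius $r/4$, yields $|\nabla\psi|\lesssim K/r$. Therefore
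\begin{align}\label{Eq:Linear}
\|\mathcal{R}q\|_*\lesssim\sup\frac{r^2|q|}{K}.
\end{align}

\emph{Step 2: A fixed point.} Define
\begin{align*}
Q(\psi):=m\big(\psi-(F+\psi)J\psi\big)=m(\psi-J\psi)+m(1-F-\psi)J\psi .
\end{align*}
We have $|\psi-J\psi|\lesssim\frac hrK\|\psi\|_*$. For $r\geq4h$ this follows from the bound on $\nabla\psi$, and for $r<4h$ it follows from $JK\lesssim K$, see Lemma \ref{Lem:Heat}. Since $1\leq r\leq\ell$ and $d\geq4$, we also have
\begin{align*}
mh/r\leq\ell^{-\eps}r^{-2},\qquad mr^{2-d+\eps}\leq\ell^{-\eps}r^{-2}.
\end{align*}
Consequently $Q(0)=0$ and
\begin{align*}
|Q(\psi)-Q(\psi')|\lesssim\ell^{-\eps}\big(1+\|\psi\|_*+\|\psi'\|_*\big)\|\psi-\psi'\|_*\,K/r^2 .
\end{align*}
By Eq.~\eqref{Eq:Linear}, the map $\psi\mapsto\mathcal{R}(Q(\psi)-\sigma F)$ is a contraction of a ball whose radius is independent of $\ell$ and $L$. Its fixed point $\psi$ satisfies $\|\psi\|_*\lesssim1$ and
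\begin{align}\label{Eq:Fixed}
\mathcal{A}(F+\psi)=w_k(F+\psi),\qquad w_k:=Jq_k,\qquad q_k:=-m\psi .
\end{align}

\emph{Step 3: Positivity.} The fixed point equation can be written as $F+\psi=m\mathcal{R}F+\mathcal{R}Q(\psi)$, and the last term is $O(\ell^{-\eps})$ uniformly. Let $B_1,\dots,B_k$ be independent Brownian motions on $\Lambda$ with generator $\Delta$, started at $x_1,\dots,x_k$. The Feynman--Kac formula and Jensen's inequality give
\begin{align*}
m\mathcal{R}1\geq m\int_0^{\ell^2}e^{-3mt/2}\dd t\ \exp\Big(-\sum_{i<j}\int_0^{\ell^2}\E\,V\big(B_i(t)-B_j(t)\big)\dd t\Big)\gtrsim1,
\end{align*}
because the expectation is $\lesssim\min\{1,t^{-d/2}\}$ for $t\leq L^2$. Hence $F+\psi\gtrsim1$, and we can define $u_k:=\log(1+\psi/F)$. The bounds in Eq.~\eqref{Eq:Few} follow from those on $\psi$ and $F$. Comparing Eq.~\eqref{Eq:Fixed} with Eq.~\eqref{Eq:Cluster} for $N=k$ shows that $\mathcal{E}_k=w_k$.
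\end{proof}

The construction provides the polynomial
\begin{align}\label{Eq:P}
P(\rho):=\sum_{k=2}^M\frac{\beta_k}{k!}\rho^k,\qquad\beta_k:=\frac1{|\Lambda|}\int_{\Lambda^k}w_k .
\end{align}
We have $\beta_2=\lambda$. For fixed $\ell$, all coefficients are bounded uniformly in $L$.

\section{Lower Bound}\label{Sec:Lower}

From now on we assume $\rho:=N/|\Lambda|\leq\br$. We put $u_k:=0$ for $k>M$, and define
\begin{align*}
U:=\sum_{S\subseteq[N]}u_S,\qquad\mathcal{D}(\Psi):=\sum_{i=1}^N\big\|(\nabla_i-\nabla_iU)\Psi\big\|^2 .
\end{align*}
In the variables $\nabla_i-\nabla_iU$, the Hamiltonian is a sum of squares plus a multiplication operator.

\begin{lem}\label{Lem:Squares}
For all $\Psi\in H^1(\Lambda^N)$ we have
\begin{align*}
\langle\Psi,H_N\Psi\rangle=\mathcal{D}(\Psi)+\langle\Psi,W\Psi\rangle,\qquad W=\sum_{2\leq|T|\leq M}w_T+\sum_{M<|T|<2M}\mathcal{E}_T,
\end{align*}
and $|\mathcal{E}_T|\lesssim K_T$ in the last sum.
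\end{lem}

\begin{proof}
Expanding the squares and integrating by parts gives the identity with $W=e^{-U}H_Ne^U$. The formula for $W$ follows from Eq.~\eqref{Eq:Cluster} and Lemma \ref{Lem:Few}. For $|T|>M$, the function $\mathcal{E}_T$ contains only the products $\nabla u_S\cdot\nabla u_{S'}$, and these are $\lesssim K_T$ by Eq.~\eqref{Eq:K}.
\end{proof}

For a symmetric probability density on $\Lambda^N$, let $\rho^{(k)}$ be $\frac{N!}{(N-k)!}$ times its $k$-particle marginal, with $\rho^{(k)}:=0$ for $k>N$. We call the density \emph{regular} if it is translation invariant and $\rho^{(k)}\lesssim\br^{\,k}$ for all $k\leq M^2$. By Eq.~\eqref{Eq:K}, expectations with respect to a regular density satisfy
\begin{align}\label{Eq:Trees}
\E\sum_{|T|=k}K_T\lesssim|\Lambda|\,\br\,\tau^{k-1}.
\end{align}
For $k>M$ the right side is at most $|\Lambda|\br h^{-d}$, which is the precision we aim for. The next lemma evaluates $W$ to this precision in terms of the smeared density $n(y):=\sum_is_h(y-x_i)$. It will be used for both energy bounds.

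\begin{lem}\label{Lem:Classical}
For a regular density, let $v:=\E(n(0)-\rho)^2$. Then
\begin{align*}
\Big|\frac{\E W}{|\Lambda|}-P(\rho)-\frac\lambda2v\Big|\leq\frac\lambda4v+C\br h^{-d}.
\end{align*}
\end{lem}

\begin{proof}
The terms with $|T|>M$ are covered by Eq.~\eqref{Eq:Trees}. For the pair term we have
\begin{align*}
\E\sum_{|T|=2}w_T=\frac\lambda2\Big(\E\int_\Lambda n^2-N\|s_h\|_2^2\Big)=|\Lambda|\Big(\frac\lambda2(\rho^2+v)+O(\br h^{-d})\Big).
\end{align*}
For $3\leq k\leq M$ we have
\begin{align*}
\E\sum_{|T|=k}w_T=\frac1{k!}\int_{\Lambda^k}q_k\,J\rho^{(k)} .
\end{align*}
We expand the product $n(y_1)\cdots n(y_k)$ according to which particle labels coincide. The terms with distinct labels have expectation $J\rho^{(k)}$. Those with $j<k$ different labels contribute $O(\br^{\,j}h^{-d(k-j)})$. Since $\br h^d\geq1$, we obtain for all $k\leq M^2$
\begin{align*}
\E\,n(y_1)\cdots n(y_k)=J\rho^{(k)}(y_1,\dots,y_k)+O(\br^{\,k-1}h^{-d}).
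\end{align*}
In particular, $X:=(n(0)-\rho)/\br$ has bounded moments up to order $M^2$. With $\zeta:=\E X^2=v/\br^2$, H\"older's inequality gives $\E|X|^j\lesssim\zeta^{1-1/M}$ for $2\leq j\leq M$.

Now insert $n=\rho+(n-\rho)$ in every factor. The linear terms have expectation zero by translation invariance. Applying H\"older's inequality to the others yields
\begin{align*}
\big|J\rho^{(k)}-\rho^k\big|\lesssim\br^{\,k}\zeta^{1-1/M}+\br^{\,k-1}h^{-d}.
\end{align*}
By Eq.~\eqref{Eq:K} and Eq.~\eqref{Eq:Few}, $\br^{\,k-2}\int|q_k|\lesssim|\Lambda|\ell^\eps\tau^{k-2}\leq|\Lambda|\ell^{-\eps}$. Since $\int q_k=\int w_k$, it follows that
\begin{align*}
\sum_{k=3}^M\Big|\frac1{|\Lambda|}\E\sum_{|T|=k}w_T-\frac{\beta_k}{k!}\rho^k\Big|\leq C\ell^{-\eps}\br^2\zeta^{1-1/M}+C\br h^{-d}.
\end{align*}
By Young's inequality, the first term on the right is at most $\frac\lambda4v+C\br^2\ell^{-\eps M}$. Finally, $\ell^{-\eps M}\leq h^{-d}$.
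\end{proof}

It remains to show that Lemma \ref{Lem:Classical} applies to the ground state. The proof combines a subsolution argument, in the spirit of Lieb and Seiringer \cite{LS}, with a division into cells as in \cite{LY}.

\begin{lem}\label{Lem:Apriori}
The density $\Psi_N^2$ is regular.
\end{lem}

\begin{proof}
Recall that $\Psi_N$ is also the unique ground state of $H_N$ without the symmetry constraint, and that it is translation invariant. Adding one particle in the constant orbital gives $E_{j+1}\leq E_j+j\|V\|_1/|\Lambda|$. Hence $E_N-E_{N-k}\leq k\mu$, with $\mu:=\|V\|_1\br$.

Fix $k\leq\min\{N,M^2\}$, write $x=(x_1,\dots,x_k)$, and define
\begin{align*}
t(x):=\frac{N!}{(N-k)!}\int\Big(|\nabla_1\Psi_N|^2+\sum_{j=2}^NV(x_1-x_j)\Psi_N^2\Big)\dd x_{k+1}\cdots\dd x_N .
\end{align*}
We compute $\Delta_x\rho^{(k)}$ from the eigenvalue equation, and use $H_{N-k}\geq E_{N-k}$ in the last $N-k$ variables together with $V\geq0$. This gives
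\begin{align}\label{Eq:Sub}
\tfrac12\Delta_x\rho^{(k)}+k\mu\rho^{(k)}\geq t\geq0 .
\end{align}

Divide $\Lambda$ into congruent boxes of side $\xi\in[\mu^{-1/2},2\mu^{-1/2}]$. Let $A_k:=\sup\rho^{(k)}<\infty$ and $A_0:=1$. Let $I_k$ be the largest average of $\rho^{(k)}$ over a product $B=B_1\times\dots\times B_k$ of boxes. Eq.~\eqref{Eq:Sub} implies $\rho^{(k)}\leq e^{2k}e^{\Delta/\mu}\rho^{(k)}$, and hence
\begin{align}\label{Eq:Mean}
A_k\lesssim I_k .
\end{align}
Testing Eq.~\eqref{Eq:Sub} with a bump function on the scale $\xi$ gives
\begin{align}\label{Eq:Cacc}
\int_Bt\lesssim\mu A_k\xi^{dk}.
\end{align}

For a lower bound on the same integral, divide $B_1$ into congruent cells of side $R\in[2R_0,\xi]$. For fixed $x_2,\dots,x_N$, we apply Lemma \ref{Lem:Cell} in the variable $x_1$ to each cell that contains one of these points. This bounds $\int_Bt$ from below by $cR^{-d}$ times the expected number of tuples of distinct labels with $(x_{i_1},\dots,x_{i_k})\in B$ for which $x_{i_1}$ is not alone in its cell. At most $(\xi/R)^d$ particles in $B_1$ are alone in their cell. Therefore
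\begin{align*}
\int_Bt\gtrsim R^{-d}\Big(\int_B\rho^{(k)}-(\xi/R)^dA_{k-1}\xi^{d(k-1)}\Big).
\end{align*}
Together with Eq.~\eqref{Eq:Mean} and Eq.~\eqref{Eq:Cacc}, this yields
\begin{align*}
A_k\leq CR^{-d}A_{k-1}+C\mu R^dA_k ,
\end{align*}
with $C$ independent of $R$. For large $\ell$ we can choose $R$ with $2^{-d-1}\leq C\mu R^d\leq\frac12$. Then $A_k\lesssim\mu A_{k-1}$, and the claim follows by induction.
\end{proof}

Lemmas \ref{Lem:Squares}, \ref{Lem:Classical} and \ref{Lem:Apriori} together give the lower bound.

\begin{cor}\label{Cor:Lower}
We have $E_N\geq|\Lambda|\big(P(\rho)-C\br h^{-d}\big)+\mathcal{D}(\Psi_N)$.
\end{cor}

\section{Upper Bound}\label{Sec:Upper}

The function $e^U$ annihilates all the squares in Lemma \ref{Lem:Squares}. However, the functions $u_k$ have no definite sign, so $e^{2U}$ might favour configurations with large clusters. We therefore switch off the correlations of particles with too many neighbours. A local cutoff on the particle number is also used, in a different form, in \cite{BOSS}.

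Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=1$ on $[0,M]$ and $\chi=0$ on $[M+1,\infty)$. For any finite configuration $X$, define
\begin{align*}
Z_i:=\sum_{j\neq i}\kappa(x_i-x_j),\qquad\Theta_S:=\prod_{i\in S}\chi(Z_i),\qquad\widetilde U(X):=\sum_Su_S\Theta_S .
\end{align*}
We write $\partial_x\widetilde U(X):=\widetilde U(X\cup\{x\})-\widetilde U(X)$ for the effect of adding a particle at $x$. In sums over labels, $S\cup x$ denotes the set $S$ together with this particle.

\begin{lem}\label{Lem:Cutoff}
Uniformly in $X$, $x$ and $y$,
\begin{align}\label{Eq:Increments}
|\partial_x\widetilde U|\lesssim\min\Big\{1,\sum_{1\leq|S|\leq M}K_{S\cup x}\Big\},\qquad|\partial_x\partial_y\widetilde U|\lesssim1,\qquad\int_\Lambda|\partial_x\partial_y\widetilde U|\dd x\lesssim\ell^{2+\eps}.
\end{align}
Furthermore, for every regular density,
\begin{align}\label{Eq:Cost}
\E\sum_i\big|\nabla_i(U-\widetilde U)\big|^2\lesssim|\Lambda|\br h^{-d}.
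\end{align}
\end{lem}

\begin{proof}
Let $\mathcal{G}:=\{j:Z_j(X)<M+1\}$. We claim that
\begin{align}\label{Eq:Sparse}
\sup_{p\in\Lambda}\sum_{j\in\mathcal{G}}\kappa(p-x_j)\lesssim1 .
\end{align}
Indeed, choose $j_0\in\mathcal{G}$ with $x_{j_0}$ closest to $p$. Then $|x_j-x_{j_0}|\leq2|p-x_j|$ for all $j\in\mathcal{G}$, and so $\kappa(p-x_j)\lesssim\kappa(x_j-x_{j_0})$. The sum is thus $\lesssim1+Z_{j_0}\leq M+2$.

Adding particles increases every $Z_i$. Hence a set that contains a label of $X$ outside $\mathcal{G}$ does not contribute to any of the increments. Since $\chi$ has bounded derivatives,
\begin{align*}
|\partial_x\Theta_S|\lesssim\sum_{i\in S}\kappa(x-x_i),\qquad|\partial_x\partial_y\Theta_S|\lesssim\sum_{i,j\in S}\kappa(x-x_i)\kappa(y-x_j).
\end{align*}
The increment $\partial_x\widetilde U$ consists of the terms $u_{S\cup x}\Theta_{S\cup x}$ and $u_S\partial_x\Theta_S$. The increment $\partial_x\partial_y\widetilde U$ consists of the terms $u_{S\cup x\cup y}\Theta_{S\cup x\cup y}$, $u_{S\cup x}\partial_y\Theta_{S\cup x}$, $u_{S\cup y}\partial_x\Theta_{S\cup y}$ and $u_S\partial_x\partial_y\Theta_S$. Using $|u_T|\lesssim K_T$, we obtain
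\begin{align*}
|\partial_x\widetilde U|\lesssim\sum_{S\subseteq\mathcal{G},\ 1\leq|S|\leq M}K_{S\cup x},\qquad|\partial_x\partial_y\widetilde U|\lesssim\sum_{S\subseteq\mathcal{G},\ |S|\leq M}K_{S\cup x\cup y}.
\end{align*}
We root the trees at $x$ in the first sum and at $y$ in the second, and remove leaves one at a time. Summing over a leaf in $\mathcal{G}$ gives a bounded factor by Eq.~\eqref{Eq:Sparse}. In the second sum, the vertex $x$ gives a factor at most $1$, or $\int\kappa\lesssim\ell^{2+\eps}$ if it is integrated. This proves Eq.~\eqref{Eq:Increments}.

For Eq.~\eqref{Eq:Cost}, write $U-\widetilde U=\sum_Su_S(1-\Theta_S)$. The gradient of a summand vanishes unless $Z_j>M$ for some $j\in S$. Since $|\nabla\kappa|\lesssim\kappa$ and $Z_j\leq M+1$ on the support of $\chi'$, we find
\begin{align*}
\big|\nabla_i(U-\widetilde U)\big|\lesssim\sum_{2\leq|S|\leq M}K_{S\cup\{i\}}\sum_{j\in S}\mathbf{1}(Z_j>M).
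\end{align*}
If $Z_j>M$, then $\kappa\leq1$ implies
\begin{align*}
\sum_{\substack{i_1,\dots,i_M\neq j\\ \text{distinct}}}\ \prod_{a=1}^M\kappa(x_j-x_{i_a})\geq Z_j(Z_j-1)\cdots(Z_j-M+1)\geq1 .
\end{align*}
We bound the indicator function by this sum. By Eq.~\eqref{Eq:K}, $|\nabla_i(U-\widetilde U)|$ is then $\lesssim\sum_TK_T$, where $i\in T$ and $M<|T|\leq2M+1$. Squaring, summing over $i$ and using Eq.~\eqref{Eq:K} again gives
\begin{align*}
\sum_i\big|\nabla_i(U-\widetilde U)\big|^2\lesssim\sum_{M<|T|\leq4M+1}K_T .
\end{align*}
Eq.~\eqref{Eq:Cost} now follows from Eq.~\eqref{Eq:Trees}.
\end{proof}

Our trial state is $\Phi:=e^{\widetilde U}/\|e^{\widetilde U}\|\in L^2_{\mathrm{sym}}(\Lambda^N)$. By Lemma \ref{Lem:Cutoff}, the particles are weakly dependent under $\Phi^2$ in the sense of Dobrushin \cite{Do}. Such a condition is known to imply a Poincar\'e inequality \cite{W}. We include the short argument in the proof of the next lemma.

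\begin{lem}\label{Lem:Trial}
The density $\Phi^2$ is regular, and its variance $v$ from Lemma \ref{Lem:Classical} satisfies $v\lesssim\br h^{-d}$.
\end{lem}

\begin{proof}
Translation invariance is clear. Given the configuration $X$ of all other particles, the conditional density of one particle is
\begin{align*}
p(x|X)=e^{2\partial_x\widetilde U(X)}\Big/\int_\Lambda e^{2\partial_{x'}\widetilde U(X)}\dd x'\lesssim\frac1{|\Lambda|}.
\end{align*}
Averaging shows that the same bound holds if we condition on only some of the other particles. Hence $\rho^{(k)}\leq(C\rho)^k$, and $\Phi^2$ is regular.

By Eq.~\eqref{Eq:Increments}, the $L^1$ distance between $p(\cdot|X'\cup\{y\})$ and $p(\cdot|X')$ is $\lesssim\ell^{2+\eps}/|\Lambda|\leq\tau/N$, for every $X'$ and $y$. For large $\ell$, moving one particle of $X$ therefore changes $p(\cdot|X)$ by at most $\frac1{2N}$ in $L^1$.

Let $\E_i$ be the conditional expectation given all particles except the $i$-th. The operator $\Pi:=\frac1N\sum_i\E_i$ is self-adjoint and non-negative on $L^2(\Phi^2)$. For a bounded function $\phi$, let $\mathrm{osc}_j\phi$ be its largest oscillation in the variable $x_j$, and let $[\phi]:=\max_j\mathrm{osc}_j\phi$. We have $\mathrm{osc}_j\E_j\phi=0$, and for $i\neq j$
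\begin{align*}
\mathrm{osc}_j\E_i\phi\leq\mathrm{osc}_j\phi+\frac1{2N}\mathrm{osc}_i\phi .
\end{align*}
It follows that $[\Pi\phi]\leq(1-\frac1{2N})[\phi]$. If $\E\phi=0$, then $\|\Pi^j\phi\|_\infty\leq N(1-\frac1{2N})^j[\phi]$ for all $j$. The spectral measure of $\phi$ with respect to $\Pi$ is thus supported in $[0,1-\frac1{2N}]$, and consequently
\begin{align*}
\E\phi^2\leq2N\,\E\big(\phi(1-\Pi)\phi\big)=2\sum_i\E(\phi-\E_i\phi)^2 .
\end{align*}
For $\phi=n(0)-\rho$ the right side is at most $2\sum_i\E\,s_h(x_i)^2=2\rho\|s_h\|_2^2\lesssim\br h^{-d}$.
\end{proof}

\begin{cor}\label{Cor:Both}
For $L\geq\ell^2$ and $\rho=N/|\Lambda|\leq\br$ we have
\begin{align*}
\Big|\frac{E_N}{|\Lambda|}-P(\rho)\Big|+\frac{\mathcal{D}(\Psi_N)}{|\Lambda|}\lesssim\br h^{-d}=\br^{\,\alpha},\qquad\alpha:=1+\frac{d(1-\eps)}{2+3\eps}.
\end{align*}
\end{cor}

\begin{proof}
We have $(\nabla_i-\nabla_iU)\Phi=\Phi\nabla_i(\widetilde U-U)$. Lemma \ref{Lem:Trial} and Eq.~\eqref{Eq:Cost} therefore give $\mathcal{D}(\Phi)\lesssim|\Lambda|\br h^{-d}$. By Lemmas \ref{Lem:Squares}, \ref{Lem:Classical} and \ref{Lem:Trial},
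\begin{align*}
E_N\leq\langle\Phi,H_N\Phi\rangle\leq|\Lambda|\big(P(\rho)+C\br h^{-d}\big).
\end{align*}
Combining this with Corollary \ref{Cor:Lower} proves both estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Order}]
Choose $\eps$ with $\alpha\geq1+\frac d2-\delta$, and choose $\ell$ with $\br=\rho$. Then $L\geq\rho^{-1}\geq\ell^2$. Consider the $L^2(\Lambda^{N-1})$-valued functions
\begin{align*}
\varphi(x):=\sqrt N\,\Psi_N(x,\cdot),\qquad\Xi(x):=e^{-\partial_x\widetilde U}\varphi(x).
\end{align*}
Translation invariance gives $\|\varphi(x)\|^2=\rho$, and so $\gamma_N(x,y)=\rho-\frac12\|\varphi(x)-\varphi(y)\|^2$. By the first bound in Eq.~\eqref{Eq:Increments}, Lemma \ref{Lem:Apriori} and Eq.~\eqref{Eq:Trees},
\begin{align*}
\|\Xi(x)-\varphi(x)\|^2\lesssim\frac1{|\Lambda|}\E\sum_{2\leq|T|\leq M+1}K_T\lesssim\rho\tau .
\end{align*}
Furthermore, $\nabla\Xi=\sqrt Ne^{-\partial_x\widetilde U}(\nabla_1-\nabla_1\widetilde U)\Psi_N$. Corollary \ref{Cor:Both} and Eq.~\eqref{Eq:Cost} give $\int_\Lambda\|\nabla\Xi\|^2\lesssim|\Lambda|\rho^\alpha$. Averaging over translations, we obtain $\|\Xi(x)-\Xi(y)\|^2\lesssim|x-y|^2\rho^\alpha$. The theorem follows, since $\tau$ is a positive power of $\rho$.
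\end{proof}

\section{Analysis of the Scattering Coefficients}\label{Sec:Coeff}

We already know from Lemma \ref{Lem:Two} that $\beta_2\to g(V)$. The next lemma identifies the limit of the three-particle coefficient.

\begin{lem}\label{Lem:Three}
Let $d\geq5$. Then $\beta_3\to D(V)$ as $\ell\to\infty$, uniformly in $L\geq\ell^2$.
\end{lem}

\begin{proof}
Let $F$, $\sigma$ and $\psi$ be as in the proof of Lemma \ref{Lem:Few} for $k=3$. Thus $F$ and $\sigma$ are given by the formulas for $F_0$ and $\sigma_0$, with $f$ in place of $f_0$. We fix $x_1=0$ and integrate over $(y,z)=(x_2,x_3)$. Multiplying Eq.~\eqref{Eq:Fixed} by $F$ and using $\mathcal{A}F=\sigma F$ gives
\begin{align}\label{Eq:Beta3}
\int\sigma F^2+\int\sigma F\psi=\beta_3+\int w_3\big(F(F+\psi)-1\big).
\end{align}
We have $|F(F+\psi)-1|\lesssim\sum_{i<j}\kappa(x_i-x_j)$ and $|w_3|\lesssim\ell^{-2}JK$. Moving $J$ onto $\kappa$ and using Lemma \ref{Lem:Heat}, we bound the last integral by $C\ell^{2+2\eps}h^{2-d+\eps}$. This tends to zero for $d\geq5$ and $\eps\leq\frac1{10}$.

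Since $\int f\nabla f=0$,
\begin{align*}
\int\sigma F^2=6\int\big(1-f(y-z)^2\big)(f\nabla f)(y)\cdot(f\nabla f)(z)\dd y\dd z .
\end{align*}
The integrand is dominated by $C\langle y-z\rangle^{2-d}\langle y\rangle^{1-d}\langle z\rangle^{1-d}$, which is integrable for $d\geq5$. By Lemma \ref{Lem:Two}, the integral converges to the first term in Eq.~\eqref{Eq:D}.

Now take any sequence with $\ell\to\infty$ and $L\geq\ell^2$. Since $\|\psi\|_*\lesssim1$, a subsequence of the functions $\psi$ converges locally uniformly on $\R^{2d}$, and the limit vanishes at infinity. The functions $w_2$ and $w_3$ tend to zero uniformly. Passing to the limit in Eq.~\eqref{Eq:Fixed} therefore shows that the limit is $\psi_0$.

By symmetry, $\int\sigma F\psi$ is three times the contribution of the term of $\sigma$ containing $\nabla f(y)\cdot\nabla f(z)$. The corresponding integrand is dominated by
\begin{align*}
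C\langle y\rangle^{1-d}\langle z\rangle^{1-d}\Big((\langle y\rangle\langle z\rangle)^{2-d+\eps}+(\langle y\rangle\langle y-z\rangle)^{2-d+\eps}+(\langle z\rangle\langle y-z\rangle)^{2-d+\eps}\Big),
\end{align*}
which is integrable. Hence $\int\sigma F\psi\to\int\sigma_0F_0\psi_0$, and Eq.~\eqref{Eq:Beta3} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Energy}]
We have $\alpha<1+\frac d2$, and $\alpha\to1+\frac d2$ as $\eps\to0$. Choose $\eps$ such that $\alpha\geq1+\frac d2-\delta$ and $\alpha>\lceil d/2\rceil$. Then $k<\alpha$ for $k\leq\lceil d/2\rceil$, and $k>\alpha$ for all larger integers $k$.

Let $\ell_j:=2^j$, and let $\br_j$ be the corresponding value of $\br$. For each large $j$, choose a sequence $L\to\infty$ along which the coefficients in Eq.~\eqref{Eq:P} converge. Call the limits $\beta_{k,j}$, and call the resulting polynomial $P_j$. By Corollary \ref{Cor:Both},
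\begin{align}\label{Eq:Pj}
|e(\rho)-P_j(\rho)|\lesssim\br_j^{\,\alpha}\qquad\text{for }0\leq\rho\leq\br_j .
\end{align}
The ratio $\br_{j+1}/\br_j=2^{-2-3\eps}$ is fixed. Hence the polynomial $t\mapsto(P_{j+1}-P_j)(t\br_{j+1})$ is $O(\br_j^{\,\alpha})$ on $[0,1]$. All norms on the polynomials of degree at most $M$ are equivalent, and therefore
\begin{align*}
|\beta_{k,j+1}-\beta_{k,j}|\lesssim\br_j^{\,\alpha-k}\qquad\text{for }2\leq k\leq M .
\end{align*}
We sum these geometric bounds. For $k<\alpha$, the limit $b_k:=\lim_j\beta_{k,j}$ exists and $|\beta_{k,j}-b_k|\lesssim\br_j^{\,\alpha-k}$. For $k>\alpha$, we get $|\beta_{k,j}|\lesssim\br_j^{\,\alpha-k}$.

Given a small $\rho$, choose $j$ with $\br_{j+1}<\rho\leq\br_j$. Inserting the bounds on the coefficients into Eq.~\eqref{Eq:Pj} proves Eq.~\eqref{Eq:Main}. The numbers $b_k$ do not depend on $\eps$, because the coefficients of an asymptotic expansion are unique. Lemmas \ref{Lem:Two} and \ref{Lem:Three} give $b_2=g(V)$ and, for $d\geq5$, $b_3=D(V)$.

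It remains to prove Eq.~\eqref{Eq:Weak}. For the potential $tV$ we have $1-f_0=t(-2\Delta)^{-1}(Vf_0)$. Hence
\begin{align*}
1-f_0=t\omega+O\big(t^2\langle x\rangle^{2-d}\big),\qquad\nabla f_0=-t\nabla\omega+O\big(t^2\langle x\rangle^{1-d}\big).
\end{align*}
Up to $O(t^4)$, the first term in Eq.~\eqref{Eq:D} equals
\begin{align*}
12t^3\int\nabla\omega\cdot\nabla(\omega*\omega)=6t^3\int V\,(\omega*\omega).
\end{align*}
The second term is $-\langle\sigma_0F_0,\mathfrak{h}^{-1}\sigma_0F_0\rangle$. By Sobolev's inequality on $\R^{2d}$, its modulus is at most $C\|\sigma_0\|^2_{2d/(d+1)}=O(t^4)$.
\end{proof}

\appendix
\section{Auxiliary Results}\label{Sec:Aux}

The first estimate shows that the tree weights are stable under smoothing and under the resolvent of the Laplacian.

\begin{lem}\label{Lem:Heat}
For $2\leq k\leq M$ we have on $\Lambda^k$
\begin{align*}
JK\lesssim\min\{K,h^{2-d+\eps}\},\qquad\Big(-\Delta+\frac1{2\ell^2}\Big)^{-1}\frac K{r^2}\lesssim K .
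\end{align*}
\end{lem}

\begin{proof}
Let $G_t$ be the heat kernel on $\R^d$, and let $\kappa_b(x):=\langle x\rangle^{-b}(1+|x|/\ell)^{-3}$ on $\Lambda$, where $0<b<d$. We first show that
\begin{align}\label{Eq:Edge}
G_t*\kappa_b(x)\lesssim(1+t/\ell^2)^{3/2}\big(\langle x\rangle+\min\{\sqrt t,\ell\}\big)^{-b}(1+|x|/\ell)^{-3}.
\end{align}
The triangle inequality gives $(1+|x-y|/\ell)^{-3}\leq(1+|x|/\ell)^{-3}(1+|y|/\ell)^3$, and we have $(1+|y|/\ell)^3G_t(y)\lesssim(1+t/\ell^2)^{3/2}G_{2t}(y)$. It thus suffices to estimate $G_{2t}*\langle\cdot\rangle^{-b}$. The periodization of $G_{2t}$ has integral one and is $\lesssim\min\{\sqrt t,L\}^{-d}$, which gives the bound $C\min\{\sqrt t,L\}^{-b}$. It is also $\lesssim|y|^{-d}$. Splitting the convolution at $|x-y|=|x|/2$ therefore gives the bound $C\langle x\rangle^{-b}$. Together these prove Eq.~\eqref{Eq:Edge}.

For a tree $\mathcal{T}$, write $x_e:=x_i-x_j$ for $e=\{i,j\}\in\mathcal{T}$. These $k-1$ differences are linearly independent. Under $e^{t\Delta}$ their increments $y_e$ form a non-degenerate Gaussian vector, whose density is $\lesssim\prod_eG_{Ct}(y_e)$. Under $J$ the density is $\lesssim\prod_eG_{h^2}(y_e)$. We may thus apply Eq.~\eqref{Eq:Edge} to each edge separately. With $b=d-2-\eps$, this proves the claim on $JK$.

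For the second claim, we observe that
\begin{align}\label{Eq:Closest}
\frac K{r^2}\lesssim\frac K{\ell^2}+\sum_{\mathcal{T}}\sum_{e\in\mathcal{T}}\kappa_{d-\eps}(x_e)\prod_{e'\in\mathcal{T}\setminus\{e\}}\kappa(x_{e'}).
\end{align}
Indeed, let $e$ be a closest pair of particles. If a tree does not contain $e$, we can add $e$ and delete another edge of the resulting cycle. This does not decrease the weight of the tree, because $\kappa$ is a decreasing function of the distance.

We apply $\int_0^\infty e^{-t/(2\ell^2)}e^{t\Delta}\dd t$ to Eq.~\eqref{Eq:Closest} and use Eq.~\eqref{Eq:Edge} on every edge. The first term gives $CK$. The same is true for the second term, since for every fixed $p\geq0$
\begin{align*}
\int_0^\infty e^{-t/(2\ell^2)}(1+t/\ell^2)^p\big(\langle x\rangle+\min\{\sqrt t,\ell\}\big)^{\eps-d}\dd t\leq C_p\langle x\rangle^{2-d+\eps}.
\end{align*}
\end{proof}

The second estimate bounds the energy of a particle that shares a cell with another one.

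\begin{lem}\label{Lem:Cell}
Let $\mathcal{C}\subset\R^d$ be a cube of side $R\geq2R_0$, and let $y\in\mathcal{C}$. Then all $\phi\in H^1(\mathcal{C})$ satisfy
\begin{align*}
\int_{\mathcal{C}}\big(|\nabla\phi|^2+V(x-y)|\phi|^2\big)\dd x\gtrsim R^{-d}\int_{\mathcal{C}}|\phi|^2\dd x .
\end{align*}
\end{lem}

\begin{proof}
Let $\bar\phi$ be the mean of $\phi$. The cube contains an orthant of the ball of radius $R_0$ around $y$, so $\int_{\mathcal{C}}V(x-y)\dd x\geq2^{-d}\|V\|_1$. H\"older's inequality and the scale invariant Sobolev--Poincar\'e inequality $\|\phi-\bar\phi\|_{2d/(d-2)}\lesssim\|\nabla\phi\|_2$ give
\begin{align*}
|\bar\phi|^2\lesssim\int_{\mathcal{C}}V(x-y)|\phi|^2\dd x+\|V\|_{d/2}\|\nabla\phi\|_2^2 .
\end{align*}
The claim follows from $\|\phi\|_2^2\lesssim R^d|\bar\phi|^2+R^2\|\nabla\phi\|_2^2$.
\end{proof}

\end{document}
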